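\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Prob}{\operatorname{Prob}}

\title[Pseudo-expectations and Powers averaging]{Equivariant pseudo-expectations and generalized Powers averaging: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amrutam, Khosravi and Naghavi showed that the reduced crossed product of a unital $\Gamma$-simple $C^*$-algebra has the generalized Powers averaging property exactly when it has only one equivariant pseudo-expectation. We derive both implications, and their lifting theorem for the equivariant injective envelope, from one Hahn--Banach separation of two cones. The proof uses neither matrix convexity nor noncommutative boundaries, and it applies to every discrete group.
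\end{abstract}
\maketitle

\section{Introduction}

Powers~\cite{Powers} established the simplicity of $C_r^*(\mathbb F_2)$ by showing that every element of trace zero has averages of group conjugates with arbitrarily small norm. After Kalantar--Kennedy~\cite{KK} had described $C^*$-simplicity through the Furstenberg boundary, Haagerup~\cite{Haagerup} and Kennedy~\cite{Kennedy} showed that such averages exist for every $C^*$-simple group. Amrutam--Kalantar~\cite{AK} carried these averages over to reduced crossed products by such groups.

A crossed product can be simple when the acting group is not $C^*$-simple, and scalar weights are then insufficient. Amrutam--Ursu~\cite{AU} took the weights from $C(X)$, and so obtained an averaging criterion for the simplicity of $C(X)\rtimes_r\Gamma$ when $X$ is minimal. A groupoid version is due to Kennedy--Kim--Li--Raum--Ursu~\cite{KKLRU}.

For a noncommutative coefficient algebra $A$, Kennedy--Schafhauser~\cite{KS} studied the ideals of $A\rtimes_r\Gamma$ by means of equivariant pseudo-expectations. These are the equivariant unital completely positive (u.c.p.) maps into Hamana's envelope $I_\Gamma(A)$ that restrict to the identity on $A$. The nonequivariant notion goes back to Pitts~\cite{Pitts} (see also Pitts--Zarikian~\cite{PZ}). Recently, Amrutam--Khosravi--Naghavi~\cite{AKN} related these maps to averaging with weights in $A$, that is, to the \emph{generalized Powers averaging property} (GPAP, Definition~\ref{def:gpap}). Our purpose is to give a short proof of their two main theorems. They are stated in~\cite{AKN} for countable groups, an assumption we shall not need.

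\begin{maintheorem}[{\cite[Theorem~1]{AKN}}]
\label{thm:A}
Suppose that a discrete group $\Gamma$ acts on a unital $C^*$-algebra $A$, and that $A$ is $\Gamma$-simple. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item GPAP holds for $A\rtimes_r\Gamma$.
\item The only equivariant pseudo-expectation $A\rtimes_r\Gamma\to I_\Gamma(A)$ is the canonical one, $E_A$.
\item The only equivariant conditional expectation $I_\Gamma(A)\rtimes_r\Gamma\to I_\Gamma(A)$ is the canonical one, $E_{I_\Gamma(A)}$.
\end{enumerate}
\end{maintheorem}

The second theorem says that weights from $A$ also suffice for the larger crossed product.

\begin{maintheorem}[{\cite[Theorem~2]{AKN}}]
\label{thm:B}
In the setting of Theorem~\ref{thm:A}, suppose that GPAP holds for $A\rtimes_r\Gamma$. Given a finite set $F\subseteq I_\Gamma(A)\rtimes_r\Gamma$ and $\varepsilon>0$, one can find $a_1,\dots,a_m\in A$ with $\sum_j a_ja_j^*=1$ and $s_1,\dots,s_m\in\Gamma$ for which
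\[
\Bigl\|\sum_{j=1}^m a_j\lambda_{s_j}\bigl(y-E_{I_\Gamma(A)}(y)\bigr)\lambda_{s_j}^*a_j^*\Bigr\|<\varepsilon
\qquad(y\in F).
\]
\end{maintheorem}

The only earlier proof we know is the one in~\cite{AKN}. It translates GPAP into a statement about orbits of states, and builds a matrix convex set from an orbit. It then relies on an approximation of states by averaging maps, Kadison's transitivity theorem, the Krein--Milman theorem of Webster--Winkler~\cite{WW}, and the correspondence between boundaries and pseudo-expectations in~\cite[Section~7]{KS}. Theorem~\ref{thm:B} has a separate proof there, and the implication (i)$\Rightarrow$(ii) passes through it.

We avoid these tools by making two changes. We seek a lower bound on an average instead of a norm bound, and we impose the condition $\sum_j a_ja_j^*=1$ only at the end. The unnormalized averages of a self-adjoint element $x$ form a convex cone. If the cone contains a positive invertible element, its weights can be normalized. If not, a separating state gives a pseudo-expectation $\Phi$ with $\Phi(x)\le0$. This alternative is Proposition~\ref{prop:alternative}. Applied in the crossed product, it shows that uniqueness implies averaging. Applied in $I_\Gamma(A)$, it gives the converse.

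Several ingredients have been used before. The maps $q$ and $P$ in the proof of Proposition~\ref{prop:alternative} are taken from the proof of~\cite[Theorem~3.2]{AKN}. There they are built, assuming GPAP, from a specially prepared state that is pure on $A$; here the separating state is used as it is. Hahn--Banach arguments for Powers averaging appear in~\cite{Haagerup,Kennedy,AU}. Turning a separating functional into an operator-valued map by a GNS construction is familiar from Effros--Winkler~\cite{EW} and Magajna~\cite{Magajna}. For positive $x$ and trivial $\Gamma$, the first case of our alternative is R{\o}rdam's relative fullness~\cite[Section~3]{Rordam}.

\subsection*{Organization of the Paper}
Section~\ref{sec:prelim} contains the definitions and the standard facts that we quote. Section~\ref{sec:main} establishes the alternative and deduces Theorems~\ref{thm:A} and~\ref{thm:B}. In Section~\ref{sec:simple}, the same alternative recovers the results of~\cite{AKN} on intermediate algebras and on orbits of states.

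\section{Notation and preliminaries}
\label{sec:prelim}

We fix a discrete group $\Gamma$. All $C^*$-algebras are unital and nonzero. A $\Gamma$-$C^*$-algebra is one on which $\Gamma$ acts by $*$-automorphisms, and every such action is written $\alpha$. Inclusions of $\Gamma$-$C^*$-algebras are understood to be unital and equivariant. The letter $A$ is reserved for a $\Gamma$-$C^*$-algebra that is \emph{$\Gamma$-simple}, meaning that it has no nonzero proper closed invariant ideal.

By Hamana~\cite{Hamana} (see also~\cite[Theorem~2.8 and Definition~2.9]{GU}), $A$ is contained in a $\Gamma$-$C^*$-algebra $I_\Gamma(A)$, its \emph{$\Gamma$-injective envelope}, with the following two properties.
\begin{itemize}[leftmargin=*]
\item \emph{Injectivity.} For any inclusion $C\subseteq D$ of $\Gamma$-$C^*$-algebras, each equivariant u.c.p.\ map $C\to I_\Gamma(A)$ has an equivariant u.c.p.\ extension $D\to I_\Gamma(A)$.
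\item \emph{Rigidity.} The identity is the only equivariant u.c.p.\ map of $I_\Gamma(A)$ into itself that restricts to the identity on $A$.
\end{itemize}

Let $B$ be a $\Gamma$-$C^*$-algebra. The reduced crossed product $B\rtimes_r\Gamma$ is the closed span of the elements $b\lambda_s$, where $b\in B$ and $s\in\Gamma$. The formula $\alpha_s(y)=\lambda_sy\lambda_s^*$ extends the action from $B$ to $B\rtimes_r\Gamma$. The canonical conditional expectation $E_B\colon B\rtimes_r\Gamma\to B$ is determined by $E_B(b\lambda_s)=0$ for $s\ne e$. It is equivariant and faithful. We regard $A\rtimes_r\Gamma$ as a subalgebra of $I_\Gamma(A)\rtimes_r\Gamma$, so that $E_{I_\Gamma(A)}$ extends $E_A$. See~\cite[Section~4.1]{BO} for this material.

\begin{definition}
Let $A\subseteq D$ be an inclusion of $\Gamma$-$C^*$-algebras. An \emph{equivariant pseudo-expectation on $D$} is an equivariant u.c.p.\ map $\Phi\colon D\to I_\Gamma(A)$ with $\Phi(a)=a$ for all $a\in A$.
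\end{definition}

Rigidity says that the identity is the only equivariant pseudo-expectation on $I_\Gamma(A)$. Hence the equivariant pseudo-expectations on $I_\Gamma(A)\rtimes_r\Gamma$ are precisely the equivariant conditional expectations onto $I_\Gamma(A)$.

For averages we keep the notation of~\cite{AKN}.

\begin{definition}
\label{def:gpap}
For a $\Gamma$-$C^*$-algebra $B$, write $\Prob_f(\Gamma,B)$ for the set of finite lists $\mu=((b_j,s_j))_{j=1}^m$ in $B\times\Gamma$, possibly with repetitions, such that $\sum_j b_jb_j^*=1$. On any $\Gamma$-$C^*$-algebra containing $B$, put
\[
T_\mu(x)=\sum_{j=1}^m b_j\alpha_{s_j}(x)b_j^*.
\]
The crossed product $B\rtimes_r\Gamma$ has \emph{GPAP} if
\[
\inf_{\mu\in\Prob_f(\Gamma,B)}\|T_\mu(y-E_B(y))\|=0
\qquad(y\in B\rtimes_r\Gamma).
\]
\end{definition}

\begin{remark}
\label{rem:basic}
We shall use three properties of the maps $T_\mu$, for $\mu\in\Prob_f(\Gamma,B)$. First, they are unital and positive, so they preserve scalar lower bounds:
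\begin{equation}
\label{eq:bound}
x\ge r1\ \Longrightarrow\ T_\mu(x)\ge r1\qquad(r\in\mathbb R).
\end{equation}
Second, they are closed under composition. If $\nu=((c_i,t_i))_i$ and $\mu=((b_j,s_j))_j$, then $T_\nu T_\mu$ is given by the list $((c_i\alpha_{t_i}(b_j),t_is_j))_{i,j}$. This list belongs to $\Prob_f(\Gamma,B)$ because $T_\nu T_\mu(1)=1$.

Third, let $\Phi$ be an equivariant u.c.p.\ map between $\Gamma$-$C^*$-algebras containing $B$, and suppose that $\Phi$ is the identity on $B$. Then $B$ lies in the multiplicative domain of $\Phi$, so $\Phi$ is a $B$-bimodule map~\cite[Proposition~1.5.7]{BO}. Therefore
\begin{equation}
\label{eq:commute}
\Phi\circ T_\mu=T_\mu\circ\Phi.
\end{equation}
Taking $\Phi=E_B$ shows that $T_\mu$ maps $\ker E_B$ into itself.
\end{remark}

\section{Pseudo-expectations and averaging}
\label{sec:main}

We start with the alternative. Its proof is the only place where $\Gamma$-simplicity and injectivity are used.

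\begin{proposition}
\label{prop:alternative}
Let $A\subseteq D$ be an inclusion of $\Gamma$-$C^*$-algebras, and let $x\in D$ be self-adjoint. Exactly one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $T_\mu(x)\ge\delta1$ for some $\mu\in\Prob_f(\Gamma,A)$ and some $\delta>0$.
\item $\Phi(x)\le0$ for some equivariant pseudo-expectation $\Phi$ on $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
If both held, \eqref{eq:commute} would give $\delta1\le\Phi(T_\mu(x))=T_\mu(\Phi(x))\le0$, which is absurd.

In the real Banach space $D_{\mathrm{sa}}$ of self-adjoint elements, let $U$ be the open convex cone of positive invertible elements, and consider the convex cone
\[
C=\Bigl\{\sum_{j=1}^m a_j\alpha_{s_j}(x)a_j^*:\ m\ge1,\ a_j\in A,\ s_j\in\Gamma\Bigr\}.
\]
Suppose first that some $c=\sum_j a_j\alpha_{s_j}(x)a_j^*\in C$ lies in $U$. Put $h=\sum_j a_ja_j^*\in A$. Since $c\le\|x\|h$, the element $h$ is invertible. Then $\mu=((h^{-1/2}a_j,s_j))_j$ belongs to $\Prob_f(\Gamma,A)$, and $T_\mu(x)=h^{-1/2}ch^{-1/2}\in U$. This is (a).

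Suppose now that $C\cap U=\varnothing$. The Hahn--Banach theorem gives a continuous linear functional $\varphi$ on $D_{\mathrm{sa}}$ and $r\in\mathbb R$ with $\varphi\le r$ on $C$ and $\varphi>r$ on $U$. Since $0\in C\cap\overline U$, we have $r=0$. Thus $\varphi$ is positive and $\varphi(1)>0$. After rescaling, it extends to a state of $D$ such that
\begin{equation}
\label{eq:negative}
\varphi\bigl(a^*\alpha_s(x)a\bigr)\le0\qquad(a\in A,\ s\in\Gamma).
\end{equation}
Let $(\pi,H,\xi)$ be the GNS triple of $\varphi$, and let $p$ be the projection onto $K=\overline{\pi(A)\xi}$. Define a u.c.p.\ map
\[
q\colon D\to\ell^\infty(\Gamma,\mathbb B(K)),\qquad
q(d)(t)=p\,\pi(\alpha_{t^{-1}}(d))|_K.
\]
As $q(\alpha_s(d))(t)=q(d)(s^{-1}t)$, this map is equivariant when $\Gamma$ acts on the target by left translation. By~\eqref{eq:negative},
\[
\bigl\langle q(x)(t)\pi(a)\xi,\pi(a)\xi\bigr\rangle
=\varphi\bigl(a^*\alpha_{t^{-1}}(x)a\bigr)\le0
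\qquad(a\in A,\ t\in\Gamma).
\]
The vectors $\pi(a)\xi$ are dense in $K$, so $q(x)\le0$.

Because $K$ reduces $\pi(A)$, the restriction $q|_A$ is a unital equivariant $*$-homomorphism. It is one-to-one by $\Gamma$-simplicity. By injectivity, its inverse $q(A)\to A$ extends to an equivariant u.c.p.\ map $P\colon\ell^\infty(\Gamma,\mathbb B(K))\to I_\Gamma(A)$. Then $\Phi=P\circ q$ is an equivariant pseudo-expectation with $\Phi(x)\le0$. This is (b).
\end{proof}

Taking $D$ to be a crossed product, we pass from uniqueness to averaging. Finitely many elements are handled by composing averages, as in Dixmier's argument~\cite{Dixmier} and in~\cite[Lemma~2.4]{AKN}. The same device turns lower bounds into norm bounds.

\begin{theorem}
\label{thm:unique-to-average}
Let $B$ be $A$ or $I_\Gamma(A)$, and suppose that $E_B$ is the only equivariant pseudo-expectation on $B\rtimes_r\Gamma$. For each finite set $F\subseteq\ker E_B$ and each $\varepsilon>0$, there is $\mu\in\Prob_f(\Gamma,A)$ with $\|T_\mu(x)\|<\varepsilon$ for all $x\in F$.
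\end{theorem}

\begin{proof}
Put $\eta=\varepsilon/3$. If $z\in\ker E_B$ is self-adjoint, then $E_B(z+\eta1)=\eta1$, so case (b) of Proposition~\ref{prop:alternative} fails for $z+\eta1$. Hence $T_\nu(z)\ge-\eta1$ for some $\nu\in\Prob_f(\Gamma,A)$.

List the elements $\pm\operatorname{Re}x$ and $\pm\operatorname{Im}x$, for $x\in F$, as $z_1,\dots,z_N$. Averages preserve self-adjointness and $\ker E_B$. We may therefore choose $\nu_1,\dots,\nu_N\in\Prob_f(\Gamma,A)$ successively so that
\[
T_{\nu_k}\bigl(T_{\nu_{k-1}}\cdots T_{\nu_1}(z_k)\bigr)\ge-\eta1
\qquad(1\le k\le N).
\]
By Remark~\ref{rem:basic}, $T_{\nu_N}\cdots T_{\nu_1}=T_\mu$ for some $\mu\in\Prob_f(\Gamma,A)$, and \eqref{eq:bound} gives $T_\mu(z_k)\ge-\eta1$ for every $k$. The list is closed under change of sign, so $\|T_\mu(z_k)\|\le\eta$ for every $k$. Thus $\|T_\mu(x)\|\le2\eta<\varepsilon$ for $x\in F$.
\end{proof}

Taking $D=I_\Gamma(A)$ instead, we obtain the converse.

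\begin{theorem}
\label{thm:average-to-unique}
Let $B$ be $A$ or $I_\Gamma(A)$, and suppose that $B\rtimes_r\Gamma$ has GPAP. Then $E_B$ is the only equivariant pseudo-expectation on $B\rtimes_r\Gamma$.
\end{theorem}

\begin{proof}
Let $\Phi$ be an equivariant pseudo-expectation on $B\rtimes_r\Gamma$. It is the identity on $B$, by definition if $B=A$ and by rigidity if $B=I_\Gamma(A)$.

Let $x\in\ker E_B$ be self-adjoint, and suppose that $\Phi(x)\not\le0$. The only equivariant pseudo-expectation on $I_\Gamma(A)$ is the identity. So Proposition~\ref{prop:alternative}, applied to $\Phi(x)\in I_\Gamma(A)$, gives $\mu\in\Prob_f(\Gamma,A)$ and $\delta>0$ with $T_\mu(\Phi(x))\ge\delta1$. For every $\nu\in\Prob_f(\Gamma,B)$, \eqref{eq:commute} and \eqref{eq:bound} now yield
\[
\|T_\nu(T_\mu(x))\|\ge\|\Phi(T_\nu T_\mu(x))\|=\|T_\nu T_\mu(\Phi(x))\|\ge\delta.
\]
Since $T_\mu(x)\in\ker E_B$, this contradicts GPAP. Hence $\Phi(x)\le0$, and the same argument for $-x$ gives $\Phi(x)=0$. It follows that $\Phi$ vanishes on $\ker E_B$, so $\Phi=\Phi\circ E_B=E_B$.
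\end{proof}

Theorems~\ref{thm:A} and~\ref{thm:B} are both contained in the next statement, which also includes the remaining condition of~\cite[Theorem~3.3]{AKN}.

\begin{theorem}
\label{thm:main}
Conditions \textup{(i)}, \textup{(ii)} and \textup{(iii)} of Theorem~\ref{thm:A} are equivalent to one another and to each of the following.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,start=4]
\item For each finite set $F\subseteq I_\Gamma(A)\rtimes_r\Gamma$ and each $\varepsilon>0$, there is $\mu\in\Prob_f(\Gamma,A)$ with $\|T_\mu(y-E_{I_\Gamma(A)}(y))\|<\varepsilon$ for all $y\in F$.
\item GPAP holds for $I_\Gamma(A)\rtimes_r\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
As noted in Section~\ref{sec:prelim}, condition (iii) says that $E_{I_\Gamma(A)}$ is the only equivariant pseudo-expectation on $I_\Gamma(A)\rtimes_r\Gamma$. So Theorem~\ref{thm:average-to-unique} gives (i)$\Rightarrow$(ii) and (v)$\Rightarrow$(iii), while Theorem~\ref{thm:unique-to-average} gives (iii)$\Rightarrow$(iv). Condition (iv) implies (i) because $E_{I_\Gamma(A)}$ extends $E_A$. It implies (v) because $\Prob_f(\Gamma,A)\subseteq\Prob_f(\Gamma,I_\Gamma(A))$.

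The remaining implication (ii)$\Rightarrow$(iii) is standard (compare~\cite[Proposition~3.2]{GU}). Let $\Phi\colon I_\Gamma(A)\rtimes_r\Gamma\to I_\Gamma(A)$ be an equivariant conditional expectation. By (ii), its restriction to $A\rtimes_r\Gamma$ is $E_A$. Therefore $\Phi(b\lambda_s)=b\Phi(\lambda_s)=0$ for $b\in I_\Gamma(A)$ and $s\ne e$, and so $\Phi=E_{I_\Gamma(A)}$.
\end{proof}

\section{Simplicity}
\label{sec:simple}

Two further conclusions of~\cite{AKN}, namely Corollary~4.1 and the last assertion of Theorem~3.2 there, can be read off from the alternative.

\begin{corollary}
Suppose that the conditions of Theorem~\ref{thm:main} hold, and write $E=E_{I_\Gamma(A)}$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Any $C^*$-algebra $D$ with $A\rtimes_r\Gamma\subseteq D\subseteq I_\Gamma(A)\rtimes_r\Gamma$ is simple.
\item For any state $\varphi$ of $I_\Gamma(A)\rtimes_r\Gamma$ and any state $\omega$ of $I_\Gamma(A)$, the state $\omega\circ E$ lies in the weak$^*$ closure of $\{\varphi\circ T_\mu:\mu\in\Prob_f(\Gamma,A)\}$.
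\end{enumerate}
\end{corollary}

\begin{proof}
Since $E$ is the only equivariant pseudo-expectation on $I_\Gamma(A)\rtimes_r\Gamma$, Proposition~\ref{prop:alternative} shows that every self-adjoint $x$ with $E(x)\not\le0$ has a positive invertible average $T_\mu(x)$, where $\mu\in\Prob_f(\Gamma,A)$.

(i) A nonzero ideal $J$ of $D$ contains a nonzero positive element $x$, and $E(x)\not\le0$ because $E$ is faithful. Every $T_\mu(x)$ with $\mu\in\Prob_f(\Gamma,A)$ lies in $J$, since $D$ contains $A$ and the unitaries $\lambda_s$. One of these averages is invertible, so $J=D$.

(ii) The set of states $\varphi\circ T_\mu$ is convex. Indeed, for $0\le r\le1$, the map $rT_\mu+(1-r)T_\nu$ is obtained by scaling the weights of $\mu$ and $\nu$ by $\sqrt r$ and $\sqrt{1-r}$ and joining the two lists. Suppose that $\omega\circ E$ lies outside the closure of this set. Separating, and then subtracting a scalar, we find a self-adjoint $x$ with
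\[
\varphi(T_\mu(x))\le0<\omega(E(x))\qquad(\mu\in\Prob_f(\Gamma,A)).
\]
The second inequality gives $E(x)\not\le0$. So some $T_\mu(x)$ is positive and invertible, which contradicts the first.
\end{proof}

\end{document}
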